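\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsfonts}
\newenvironment{proof}{\textbf{Proof.~}}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mink}{\mathbb{M}}
\newcommand{\AdS}{\mathbb{A}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\SPR}{\ensuremath{\mathsf{SPR}}}
\newcommand{\AxFTL}{\ensuremath{\mathsf{AxFTL}}}
\newcommand{\AxAllFTL}{\ensuremath{\mathsf{AxAllFTL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{The relativity principle allows faster than light motion\\ without time travel in exactly two spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that faster-than-light (FTL) signals can be added to Minkowski spacetime in such a way that all inertial observers remain equivalent and time travel remains impossible. We determine all spacetimes of dimension at least three in which this can be done. Up to scale there are exactly two: Minkowski spacetime and anti-de Sitter spacetime. In any other spacetime, including de Sitter's, the equivalence of observers and a single FTL signal together entail time travel. If every spacelike geodesic is to carry a signal, exactly three causal orders are possible: the known one on Minkowski spacetime, and two new ones on anti-de Sitter spacetime.
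\end{abstract}

\section{Introduction}

Since Einstein \cite{Ein07} and Tolman \cite{Tol17}, the standard objection to faster-than-light (FTL) signals has been that they can be relayed into the sender's own past. The argument needs a symmetry to turn one signal into a reply. It fails if the signals obey a preferred rest frame (see, e.g., \cite{LSV02}), but then inertial observers are no longer equivalent. Andr\'eka, Madar\'asz, N\'emeti, Stannett and Sz\'ekely \cite{AMNSS14} showed that this sacrifice is unnecessary. They directed every spacelike line of Minkowski spacetime by a lexicographic rule built on a family of null hyperplanes. In their model there is no time travel, and the Special Principle of Relativity (\SPR) holds: some automorphism takes any given inertial observer to any other. It is natural to ask whether there are other ways to achieve this, and whether it can be achieved at all when spacetime is curved.

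Recent no-go theorems do not answer these questions, because they assume more symmetry than the equivalence of observers. Eckstein et al.\ \cite{EMHRH25} derive causal loops from FTL signalling and invariance under all Poincar\'e transformations, while Sen, Salzger and Vilasini \cite{SSV26} consider superluminal reference frames. The relevant geometry has been studied for other purposes. Subgroups of the Poincar\'e group that preserve a null direction underlie Cohen and Glashow's very special relativity \cite{CG06}, and their deformations are examined in \cite{GGP07,ZX12}. Foliations of anti-de Sitter spacetime by totally geodesic null hypersurfaces are described in \cite{MZ24,ABMZ26}, and Zhang \cite{Zha26} uses global null foliations to exclude closed timelike curves.

Here we answer both questions in every dimension $n+1\ge3$. We first construct two models on anti-de Sitter spacetime that have all the properties established in \cite{AMNSS14} for flat spacetime (Theorem~\ref{thm:exist}). We then show that no further spacetime is possible, even if we ask for just one FTL signal, which may be arbitrarily short and arbitrarily close to the speed of light (Theorem~\ref{thm:spacetimes}). The same theorem shows that the null foliation is forced, and that it determines the causal order between any two events on different leaves. Finally, we show that when every spacelike geodesic carries a signal, the model of \cite{AMNSS14} and our two models give the only possible causal orders (Theorem~\ref{thm:unique}).

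We assume no field equation, no completeness, and no continuity of the set of signals. The idea of ordering events lexicographically, starting from a null foliation, is due to \cite{AMNSS14}, and our coordinates on anti-de Sitter spacetime are those of \cite{BHR09}. We also adapt two classical arguments: the tangent cone method from the theory of Lie semigroups \cite{HHL89}, and the lexicographic description of totally ordered vector spaces \cite{HW52}. Standard facts of Lorentzian geometry can be found in \cite{ONe83}.

\section{Spacetimes that allow FTL motion without time travel}

We begin by transferring the definitions of \cite{AMNSS14} to curved spacetime. A \emph{spacetime} is a connected, time-oriented, smooth Lorentzian manifold $M$ of dimension $n+1\ge3$, with metric $\ip{\cdot}{\cdot}$ of signature $(-,+,\dots,+)$. We write $U_p$ for the set of future-directed unit timelike vectors at $p$, and $UM$ for the union of these sets. We write $x\ll y$ if a future-directed timelike curve leads from $x$ to $y$. This relation is open and transitive.

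A \emph{worldline} is a smooth timelike or spacelike curve, defined on an open interval and parametrized by arc length. A \emph{model} is a spacetime together with all its future-directed timelike worldlines, called \emph{observers}, and an arbitrary set of spacelike worldlines, called \emph{signals}. Information travels along both in the direction of increasing parameter. So we let $\prec$ be the smallest transitive relation such that $w(s)\prec w(t)$ whenever $w$ is an observer or a signal and $s<t$. We say that \emph{time travel is possible} if $x\prec x$ for some event $x$. (A loop formed by a single worldline therefore counts.)

An \emph{automorphism} is an isometry $P$ that preserves the time orientation, and is such that $w$ is a signal if and only if $P\circ w$ is. An observer is \emph{inertial} if it is an inextendible geodesic whose domain contains $0$. We will use three assumptions.
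\begin{itemize}
\item \SPR\\ For any inertial observers $w$ and $w'$, there is an automorphism $P$ with $P\circ w=w'$.
\item \AxFTL\\ There is at least one signal.
\item \AxAllFTL\\ Every inextendible spacelike geodesic, suitably parametrized, is a signal.
\end{itemize}
As in \cite{AMNSS14}, worldlines are functions, so an observer comes with a clock. Thus \SPR{} says that the automorphism group is transitive on $UM$. A weaker reading is discussed in Remark~2.

The following observation will be used several times.
\begin{itemize}
\item[$(*)$] A group of linear isometries of $T_pM$ that acts transitively on $U_p$ fixes no nonzero vector, and leaves no nonzero spacelike subspace invariant.
\end{itemize}
Indeed, neither the scalar product of $u$ with a nonzero vector, nor the length of the projection of $u$ onto a nonzero spacelike subspace, is constant as $u$ ranges over $U_p$.

\subsection{The flat and anti-de Sitter cases}

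We write Minkowski spacetime $\Mink$ in null coordinates $(\theta,v,\xi)\in\R\times\R\times\R^{n-1}$, with metric
\[
-2\,d\theta\,dv+|d\xi|^2 .
\]
For anti-de Sitter spacetime, write the points of $\R^{n+2}$ as $x=(a,y,b)\in\R^2\times\R^{n-2}\times\R^2$, and put $\ip xx=|y|^2-2a\cdot b$. This form has two negative and $n$ positive squares. \emph{Anti-de Sitter spacetime} $\AdS$ is the universal cover of the quadric $\ip xx=-1$. It has constant curvature $-1$, and each of its isometries covers a linear isometry of $\R^{n+2}$. Since $a\neq0$ on the quadric, the covering map can be written as
\begin{equation}\label{eq:cover}
x=\frac1r\,(e,\ \xi,\ \sigma e+vf),\qquad e=(\cos\theta,\sin\theta),\quad f=(-\sin\theta,\cos\theta),\quad \sigma=\frac{r^2+|\xi|^2}{2},
\end{equation}
where $(\theta,v,\xi,r)\in\R\times\R\times\R^{n-2}\times(0,\infty)$ are global coordinates on $\AdS$. (When $n=2$, $\xi$ is absent.) Substitution gives the metric \cite[eq.~(3.32)]{BHR09}
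\[
\frac1{r^2}\Bigl(-2\,d\theta\,dv-(r^2+|\xi|^2)\,d\theta^2+|d\xi|^2+dr^2\Bigr).
\]

In both spacetimes $\partial_v$ is a null Killing field, which we take to be future-directed. The form $\ip{\partial_v}{\cdot}$ is a negative multiple of $d\theta$, so $\theta$ strictly increases along every observer. We call the level sets of $\theta$ \emph{leaves}.

Each leaf can be regarded as an open convex subset of $\R^n$ whose straight chords are the geodesics tangent to the leaf. This is clear in $\Mink$. In $\AdS$ we use the coordinates $(\xi,\sigma,v)$, in which the leaf is the set $\sigma>|\xi|^2/2$. By \eqref{eq:cover}, these coordinates arise by central projection onto an affine subspace of $\R^{n+2}$, and the geodesics of the quadric are its sections by planes through the origin. In both cases the chords parallel to $\partial_v$ are null, and all other chords are spacelike.

We order $\R^n$ lexicographically, and define maps $\Phi_0\colon\Mink\to\R^n$ and $\Phi_\pm\colon\AdS\to\R^n$ by
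\[
\Phi_0=(\theta,\xi_1,\dots,\xi_{n-1}),\qquad \Phi_\pm=(\theta,\xi_1,\dots,\xi_{n-2},\pm r).
\]
Each of these maps $\Phi$ gives a model, whose signals are the spacelike worldlines along which $\Phi$ strictly increases. We call the three models $\Mod_0$, $\Mod_+$ and $\Mod_-$. The first is the model of \cite{AMNSS14}, apart from some additional non-geodesic signals. We include it because we will need its symmetry group.

\begin{theorem}\label{thm:exist}
Each of $\Mod_0$, $\Mod_+$ and $\Mod_-$ satisfies \SPR{} and \AxAllFTL, and time travel is impossible in each of them.
\end{theorem}

\begin{proof}
The map $\Phi$ strictly increases along all observers and signals, so there is no time travel. To obtain \AxAllFTL, it is enough to show the following.
\begin{itemize}
\item[$(\dagger)$] Along a spacelike geodesic, $\Phi$ is not constant, and the derivative of its first non-constant component never vanishes.
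\end{itemize}
This is obvious in $\Mink$. Along a geodesic in $\AdS$, the quantity $\dot\theta/r^2$ is conserved because $\partial_v$ is a Killing field. So we may assume that $\theta$ is constant. A unit-speed spacelike geodesic of the quadric satisfies $\ddot x=x$. Hence the linear functions $a\cdot e=1/r$ and $y_i=\xi_i/r$ both solve $\ddot\psi=\psi$, and their Wronskian $\dot\xi_i/r^2$ is constant. Each $\dot\xi_i$ therefore vanishes everywhere or nowhere. If they all vanish, unit speed gives $\dot r^2=r^2>0$. This proves $(\dagger)$.

For \SPR, we exhibit in each spacetime a Lie group $S$ of automorphisms that is transitive on $UM$. In $\Mink$, let $S$ be generated by the translations and the isometries
\[
\theta'=\lambda\theta,\qquad \xi'=\xi+\theta c,\qquad v'=\lambda^{-1}\bigl(v+c\cdot\xi+\tfrac12|c|^2\theta\bigr)\qquad(\lambda>0,\ c\in\R^{n-1}).
\]
These preserve the ordering of events by $\Phi_0$. A vector in $U_p$ is determined by its components $\dot\theta>0$ and $\dot\xi$, and these can be taken to $1$ and $0$. So $S$ is transitive on $U\Mink$.

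In $\AdS$, let $S$ consist of all isometries covering a linear isometry that acts on the first two components of $x$ by
\[
(a,y)\mapsto(Aa,\ y+Fa),
\]
where $A$ is a $2\times2$ matrix with $\det A>0$, and $F$ is an $(n-2)\times2$ matrix. By \eqref{eq:cover}, such an isometry satisfies
\begin{equation}\label{eq:action}
\theta'=\varphi(\theta),\qquad \xi'=\frac{\xi+Fe}{|Ae|},\qquad r'=\frac r{|Ae|},
\end{equation}
where $\varphi$ is an increasing function lifting $e\mapsto Ae/|Ae|$. As $e$ depends only on $\theta$, it preserves the orderings by $\Phi_+$ and $\Phi_-$. It is therefore an automorphism of both models.

The group $S$ contains the deck transformations, so we can check transitivity on the quadric. Let $e_1,e_2$ be the standard basis of $\R^2$, and let $J$ be the rotation with $Je_1=e_2$. Direct substitution shows that the following maps are linear isometries, for all $A$, $F$ as above and all $c\in\R$:
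\begin{align*}
(a,y,b)&\mapsto\bigl(Aa,\ y,\ (A^{\top})^{-1}b\bigr),\\
(a,y,b)&\mapsto\bigl(a,\ y+Fa,\ b+F^{\top}y+\tfrac12F^{\top}Fa\bigr),\\
(a,y,b)&\mapsto(a,\ y,\ b+cJa).
\end{align*}
Let $u=(\dot a,\dot y,\dot b)$ be a future-directed unit timelike vector at $x=(a,y,b)$. Since $\det(a,\dot a)=\dot\theta/r^2>0$, a map of the first kind arranges that $a=e_1$ and $\dot a=e_2$. One of the second kind then makes $y=\dot y=0$, and one of the third kind makes $b_2=0$. Now the equations $\ip xx=\ip uu=-1$ and $\ip xu=0$ give $b=e_1/2$ and $\dot b=e_2/2$. So every pair $(x,u)$ can be taken to one and the same pair.
\end{proof}

\subsection{The general case}

We now consider an arbitrary spacetime, and replace \AxAllFTL{} by the much weaker \AxFTL. Since the set of signals is arbitrary, the automorphism group need not be a Lie group, so we will work with its closure.

\begin{theorem}\label{thm:spacetimes}
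Suppose that a model on $M$ satisfies \SPR{} and \AxFTL, and that time travel is impossible in it. Then, after a change in the unit of length, $M$ is isometric to $\Mink$ or to $\AdS$. The isometry can be chosen so that
\begin{itemize}
\item[(a)] every automorphism preserves the line field spanned by $\partial_v$;
\item[(b)] for all events $x$ and $y$,
\[
\theta(x)<\theta(y)\ \Longrightarrow\ x\prec y\ \Longrightarrow\ \theta(x)\le\theta(y).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $G$ be the automorphism group, and let $H$ be its closure in the isometry group of $M$. Then $H$ is a Lie group that preserves the time orientation and is transitive on $UM$. This is the only consequence of \SPR{} that we use. In particular, the stabilizer $H_p$ is transitive on $U_p$.

Let $K_p\subseteq T_pM$ be the convex cone generated by the velocities at $p$ of all curves $h\circ w$ through $p$, where $h\in H$ and $w$ is an observer or a signal. The family of cones $K_p$ is $H$-invariant.

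\step{Step 1: relaying signals.} We claim that if $c\colon[0,1]\to M$ is a smooth curve whose velocity $\dot c(s)$ always lies in the interior of $K_{c(s)}$, then $c(0)\prec c(1)$.

Write $x\lhd y$ if $x\ll y$, or if there are $g_1,\dots,g_m\in H$ and events $p_i\prec q_i$ such that
\[
x\ll g_1p_1,\qquad g_iq_i\ll g_{i+1}p_{i+1}\ \ (1\le i<m),\qquad g_mq_m\ll y .
\]
This relation is transitive and $H$-invariant. Since $\ll$ is open, we can replace each $g_i$ by a nearby element of $G$. Hence $x\lhd y$ implies $x\prec y$.

Fix $s$, and put $p=c(s)$ and $X=\dot c(s)$. As $H$ is transitive on $M$, we can choose $h_q\in H$, depending smoothly on $q$ near $p$, with $h_q(p)=q$ and $h_p$ the identity. The differential of $(q,q')\mapsto h_q(q')$ at $(p,p)$ is then vector addition. Take an observer $o$ with $o(0)=p$ and velocity $u=\dot o(0)$. For small $\delta>0$ we have $X-\delta u\in K_p$, so
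\[
X-\delta u=\lambda_1\dot w_1(0)+\dots+\lambda_m\dot w_m(0),\qquad\lambda_i>0,
\]
where each $w_i$ is an $H$-image of an observer or signal, with its parameter shifted so that $w_i(0)=p$. For small $t$, define
\[
y_0(t)=p,\qquad x_i(t)=h_{y_{i-1}(t)}\Bigl(o\bigl(\tfrac{\delta t}{m+1}\bigr)\Bigr),\qquad y_i(t)=h_{x_i(t)}\bigl(w_i(\lambda_it)\bigr).
\]
For $t>0$ we have $y_{i-1}(t)\ll x_i(t)$, and an $H$-image of an observer or signal leads from $x_i(t)$ to $y_i(t)$. Adding velocities gives $\dot y_m(0)=X-\delta u/(m+1)$. So in a chart,
\[
c(s+t)-y_m(t)=\frac{\delta t}{m+1}\,u+O(t^2),
\]
and therefore $y_m(t)\ll c(s+t)$ for small $t>0$. Thus $c(s)\lhd c(s+t)$ for all small $t>0$.

This argument applies to any curve leaving $p$ with velocity $X$. One such curve is $t\mapsto h_{c(s-t)}^{-1}(p)$. By $H$-invariance we also obtain $c(s-t)\lhd c(s)$ for all small $t>0$. Now let $s^*$ be the supremum of those $s$ with $c(0)\lhd c(s)$. The two local statements show that $s^*>0$, that $c(0)\lhd c(s^*)$, and that $s^*=1$. The claim follows.

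\step{Step 2: a null direction at each event.} If $K_p=T_pM$ at one event, the same holds at all events, and Step 1 applied to a closed curve gives time travel. So $K_p$ is a proper convex cone, and its polar cone
\[
K_p^\circ=\{k:\ \ip kX\le0\text{ for all }X\in K_p\}
\]
contains a nonzero vector. Because $U_p\subseteq K_p$, every such vector is future-directed and causal.

If $K_p^\circ$ contained a timelike vector, it would contain all of $U_p$, by $H_p$-invariance. Then $K_p$ would contain no spacelike vector, contradicting \AxFTL{} and the transitivity of $H$. Since the sum of two non-parallel future-directed null vectors is timelike, the convex cone $K_p^\circ$ is a single null ray. Let $L_p$ be the line it spans. The line field $L$ is $H$-invariant, and hence smooth. If $k\in L_p$ is future-directed, the bipolar theorem gives
\begin{equation}\label{eq:halfspace}
\{X:\ip kX<0\}\ \subseteq\ K_p\ \subseteq\ \{X:\ip kX\le0\}.
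\end{equation}

\step{Step 3: the curvature is constant and not positive.} Put $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. The symmetric operator $Y\mapsto R(Y,u)u$ on the Euclidean space $u^\perp$ has the same eigenvalues for all $u\in UM$. So the sectional curvatures of timelike planes are bounded above and below. At a point of a Lorentzian manifold, such a two-sided bound implies that all nondegenerate planes have the same sectional curvature \cite[Prop.~8.28]{ONe83}. By homogeneity, $M$ has constant curvature $\kappa$.

Let $k$ be a nonvanishing local section of $L$. Its derivatives $\nabla_Xk$ lie in $L^\perp$, on which the metric is positive semidefinite with kernel $L$. The ratio $\ip{\nabla_uk}{\nabla_uk}/\ip uk^2$ does not depend on the choice of $k$. It is thus an $H$-invariant function on $UM$, and so equals a constant $\omega^2$, with $\omega\ge0$. Quadratic forms that agree on $U_p$ are equal, so
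\[
\ip{\nabla_Xk}{\nabla_Xk}=\omega^2\ip Xk^2\qquad\text{for all }X.
\]
In particular, $\nabla_Xk\in L$ whenever $X\in L^\perp$. Consequently
\begin{equation}\label{eq:nabla}
\nabla_Xk=\ip Xk\,T+\alpha(X)\,k
\end{equation}
for a local 1-form $\alpha$ and a local section $T$ of $L^\perp$ with $\ip TT=\omega^2$. The class of $T$ modulo $L$ depends only on $L$. If $\omega=0$, we take $T=0$. Differentiating \eqref{eq:nabla} gives
\[
\nabla^2_{X,Y}k=\ip Y{\nabla_Xk}T+\ip Yk\nabla_XT+(\nabla_X\alpha)(Y)\,k+\alpha(Y)\nabla_Xk .
\]
For $X\in L^\perp$ and $\ip Yk=1$, it follows that
\begin{align*}
\ip{\nabla^2_{X,Y}k}X&=\alpha(X)\ip TX+\ip{\nabla_XT}X,\\
\ip{\nabla^2_{Y,X}k}X&=\ip TX^2+\alpha(X)\ip TX .
\end{align*}
Constant curvature gives $R(X,Y)k=\kappa X$ for these vectors, and hence
\[
\kappa\ip XX=\ip{\nabla_XT}X-\ip TX^2\qquad(X\in L^\perp).
\]
If $\omega=0$, choose a spacelike $X\in L^\perp$, which exists because $n\ge2$. This gives $\kappa=0$. If $\omega>0$, choose $X=T$. Since $T$ has constant length, this gives $\kappa\omega^2=-\omega^4$. In either case,
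\begin{equation}\label{eq:kappa}
\kappa=-\omega^2 .
\end{equation}
By changing the unit of length, we may assume that $\omega$ is $0$ or $1$. Let $N=\Mink$ in the first case and $N=\AdS$ in the second.

\step{Step 4: $M$ is isometric to $N$.} Let $\widetilde M$ be the universal cover of $M$. The lifts of the elements of $H$ form a Lie group; let $\widetilde H$ be its identity component. It is transitive on the connected manifold $U\widetilde M$. It also commutes with the deck transformations, since these form a discrete normal subgroup of the group of lifts.

As $\widetilde M$ is simply connected and has the same constant curvature as $N$, there is a local isometry $\Delta\colon\widetilde M\to N$ (the developing map), and an isometric action of $\widetilde H$ on $N$ for which $\Delta$ is equivariant. An equivariant local diffeomorphism between homogeneous spaces is a covering, so $\Delta$ is a covering of its image.

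All inertial observers have the same domain. This domain is unchanged when we shift the parameter by one of its elements, so it is $\R$. Hence the image of $\Delta$ contains every timelike geodesic of $N$ that it meets. Any two events of $N$ are joined by a zigzag of timelike geodesic segments, so $\Delta$ is onto. Since $N$ is simply connected, $\Delta$ is an isometry. We identify $\widetilde M$ with $N$, preserving the time orientation.

Let $\gamma$ be a deck transformation of $N\to M$. For any $p\in N$, the event $\gamma(p)$ is fixed by $\widetilde H_p$. If $N=\Mink$, the vector $\gamma(p)-p$ is zero by $(*)$. If $N=\AdS$, take $p$ to be the event $\theta=v=0$, $\xi=0$, $r=1$, and let $x$ and $x'$ be the images of $p$ and $\gamma(p)$ in the quadric. The component of $x'$ orthogonal to $x$ is a tangent vector at $x$ fixed by $\widetilde H_p$. It vanishes by $(*)$, so $x'=\pm x$. By \eqref{eq:cover}, $\gamma(p)$ therefore lies on the timelike curve $v=0$, $\xi=0$, $r=1$. If $\gamma(p)\ne p$, this gives a closed timelike curve in $M$, and hence time travel. So in both cases $\gamma$ fixes a point and is trivial. Thus $M=N$.

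\step{Step 5: identifying $L$.} In $\Mink$, equation \eqref{eq:nabla} with $T=0$ says that $L$ is parallel. After a rotation, $L=\R\partial_v$.

In $\AdS$, we regard tangent vectors as elements of $\R^{n+2}$. Ordinary differentiation in $\R^{n+2}$ is then given by $D_XY=\nabla_XY+\ip XYx$. Put $l=T+x$, and let $\Pi$ be the plane spanned by $k$ and $l$. This plane does not depend on the choices of $k$ and $T$. It is totally null, since $\ip ll=1-1=0$ and $\ip kl=0$. We show that it is constant. By \eqref{eq:nabla},
\[
D_Xk=\ip Xk\,l+\alpha(X)k\in\Pi .
\]
Differentiating $\ip ll=\ip kl=0$ now shows that $D_Xl\in\Pi^\perp$. Its class modulo $\Pi$ is unchanged if a multiple of $k$ is added to $T$. The scalar product on $\Pi^\perp$ is positive semidefinite with kernel $\Pi$, so $X\mapsto\ip{D_Xl}{D_Xl}$ is a well-defined, $H$-invariant, positive semidefinite quadratic form. Being constant on $U_p$, it is a multiple of the indefinite metric, and so it is zero. Hence $D_Xl\in\Pi$, and $\Pi$ is constant.

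By Witt's theorem, an isometry takes $\Pi$ to the plane $\{a=0,\ y=0\}$. We can make it preserve the time orientation by composing it, if necessary, with $(\theta,v)\mapsto(-\theta,-v)$. Then $L=\Pi\cap x^\perp=\R\partial_v$.

This proves (a). For (b), the second inclusion in \eqref{eq:halfspace} shows that $\theta$ never decreases along an observer or signal. If $\theta(x)<\theta(y)$, the straight coordinate segment from $x$ to $y$ has $\dot\theta>0$. By the first inclusion in \eqref{eq:halfspace} and Step 1, $x\prec y$.
\end{proof}
\bigskip

\noindent{\bf Remark 1.} We describe what an inertial observer with velocity $u$ sees in such a model. Normalize $k\in L$ by $\ip ku=-1$. Then $d=k-u$ is a unit vector in the observer's rest space. A signal passing with spatial velocity $\mathbf v$ runs forwards in the observer's time if $d\cdot\mathbf v<1$, and backwards if $d\cdot\mathbf v>1$. This is the threshold found in \cite{AMNSS14} for their particular model; Theorem~\ref{thm:spacetimes} shows that it is unavoidable.

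Curvature adds a new effect. Choose $T$ orthogonal to $u$. Along the observer, differentiating $\ip ku=-1$ gives $\alpha(u)=0$ in \eqref{eq:nabla}, so $\nabla_ud=-T$. The direction $d$ therefore turns with angular speed $\omega$ relative to the observer's gyroscopes. In 3+1 dimensions the cosmological constant is $\Lambda=3\kappa$, so \eqref{eq:kappa} reads $\Lambda=-3\omega^2$. \hfill$\Box$

\subsection{The case of signals on all spacelike geodesics}

Theorem~\ref{thm:spacetimes} does not determine the order of events within a leaf. We now show that \AxAllFTL{} determines this as well, apart from one sign in the anti-de Sitter case.

\begin{theorem}\label{thm:unique}
Suppose that a model satisfies \SPR{} and \AxAllFTL, and that time travel is impossible in it. Then, up to isometry and the unit of length, there is exactly one $\Phi\in\{\Phi_0,\Phi_+,\Phi_-\}$ such that
\[
x\prec y\iff\Phi(x)<\Phi(y).
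\]
In particular, the model is contained in $\Mod_0$, $\Mod_+$ or $\Mod_-$, and directs every spacelike geodesic in the same way. Its automorphism group is the group $S$ from the proof of Theorem~\ref{thm:exist}, and any two inertial observers are related by exactly one automorphism.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:spacetimes}, we may assume that $M$ is $\Mink$ or $\AdS$, that (b) holds, and that the automorphism group $G$ preserves $L=\R\partial_v$. The tangent space to the leaf through $p$ is $L_p^\perp$. We write $E_p$ for the Euclidean space $L_p^\perp/L_p$, which has dimension $n-1$.

\step{Step 1: the directions of signals within a leaf.} Regard the leaf through $p$ as a convex set $\Omega\subseteq\R^n$, as before. Each spacelike chord carries a signal, and it does so in only one direction because there is no time travel. Let $C_p$ be the set of $X\in L_p^\perp\setminus L_p$ that point in the direction of the signal on their chord. For $X\in L_p^\perp\setminus L_p$, exactly one of $X$ and $-X$ lies in $C_p$. If also $p+X\in\Omega$, then $X\in C_p$ if and only if $p\prec p+X$.

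Suppose that $X,Y\in C_p$ and $X+Y\notin L_p$. Choose $s,t>1$ with $1/s+1/t=1$ and $sX-tY\notin L_p$; the last condition excludes at most one value of $s/t$. After scaling $X$ and $Y$ by a common small factor, $p+sX$ and $p+tY$ lie in $\Omega$. The chord through them is spacelike, and $p+X+Y$ lies strictly between them. So one of them precedes $p+X+Y$, while $p$ precedes both. Hence $X+Y\in C_p$.

More generally, suppose that $Z=X_1+\dots+X_m\notin L_p$, with $m\ge2$ and all $X_i\in C_p$. The vectors $Z-X_i$ add up to $(m-1)Z$, so one of them lies outside $L_p$. It belongs to $C_p$ by induction, and hence so does $Z$. Thus the convex cone generated by $C_p$ is contained in $C_p\cup L_p$.

Now let $V$ be a $G_p$-invariant subspace with $L_p\subsetneq V\subseteq L_p^\perp$. The convex cone generated by $C_p\cap V$ is not all of $V$, so some nonzero linear form $\phi$ on $V$ is non-negative on it. Every $X\in V\setminus L_p$ with $\phi(X)>0$ then belongs to $C_p$. The closure of $C_p\cap V$ is therefore the half-space $\phi\ge0$, and so $\ker\phi$ is $G_p$-invariant. This kernel is nonzero. By $(*)$ it is not spacelike, so it contains $L_p$.

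We start with $V=L_p^\perp$ and pass repeatedly to the kernel. After $n-1$ steps we reach $L_p$. Orthonormalizing the resulting forms gives an orthonormal basis $\phi_1,\dots,\phi_{n-1}$ of the dual of $E_p$ such that
\begin{equation}\label{eq:lex}
X\in C_p\iff\bigl(\phi_1(X),\dots,\phi_{n-1}(X)\bigr)\text{ is lexicographically positive.}
\end{equation}
The set $C_p$ determines this basis uniquely. Hence the fields $\phi_i$ are $G$-invariant, and $G_p$ acts trivially on $E_p$.

\step{Step 2: $G=S$.} The group $S$ also preserves $L$ and an orthonormal basis of forms on the spaces $E_p$. In $\Mink$ this basis consists of the $d\xi_j$. In $\AdS$ it consists of the $d\xi_j/r$ and $dr/r$, by \eqref{eq:action}. So both $G_p$ and $S_p$ preserve $L_p$, act trivially on $E_p$, and are transitive on $U_p$.

Suppose that an isometry fixes $u\in U_p$, preserves $L_p$ and acts trivially on $E_p$. It fixes each $k\in L_p$, since it preserves $\ip ku$. It also fixes each vector of $\{u,k\}^\perp\cong E_p$, where $k\ne0$. So it is the identity. It follows that $G_p=S_p$ for every $p$, and that $G$ acts freely on $UM$.

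It remains to show that $G\cap S$ is transitive on $M$. The vectors $X-g_*X$, with $X\in T_pM$ and $g\in S_p$, span $T_pM$: a vector orthogonal to all of them is fixed by $S_p$, and so is zero by $(*)$. Choose a basis $X_i-g_{i*}X_i$ $(0\le i\le n)$ from among them. Choose smooth curves $s_i(t)$ in $S$, starting at the identity, such that $s_i(t)p$ has initial velocity $X_i$. The elements
\[
c_i(t)=s_i(t)\,g_i\,s_i(t)^{-1}g_i^{-1}
\]
lie in $G\cap S$, because $s_i(t)g_is_i(t)^{-1}$ belongs to the stabilizer in $S$ of $s_i(t)p$. The curve $c_i(t)p$ has initial velocity $X_i-g_{i*}X_i$. By the inverse function theorem, the events $c_0(t_0)\cdots c_n(t_n)p$ fill a neighbourhood of $p$. So all orbits of $G\cap S$ are open, and there is only one of them. Together with $G_p=S_p$, this gives $G=S$.

\step{Step 3: normalizing the forms $\phi_i$.} The $\phi_i$ are now $S$-invariant, so they have constant coefficients in the basis described in Step 2. In $\Mink$, an orthogonal change of the coordinates $\xi$ gives $\phi_i=d\xi_i$. We put $\Phi=\Phi_0$.

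In $\AdS$, let $i\le n-2$, and suppose we have arranged that $\phi_j=d\xi_j/r$ for all $j<i$. By orthonormality,
\[
\phi_i=\frac1r\bigl(\beta\,dr+\beta_i\,d\xi_i+\dots+\beta_{n-2}\,d\xi_{n-2}\bigr)
\]
for some constants $\beta,\beta_j$. Consider the curve $\xi_i=\tanh t$, $r=1/\cosh t$, with all other coordinates zero. It has $\sigma=1/2$, so it is a spacelike chord. On its velocity, the forms $\phi_j$ with $j<i$ vanish, and
\[
\phi_i=-\beta\tanh t+\beta_i/\cosh t .
\]
If $\beta\ne0$, this takes both signs, and by \eqref{eq:lex} the chord would be directed both ways. So $\beta=0$, and an orthogonal change of $\xi_i,\dots,\xi_{n-2}$ gives $\phi_i=d\xi_i/r$. When all these forms have been normalized, we are left with $\phi_{n-1}=\pm dr/r$. We put $\Phi=\Phi_\pm$ accordingly.

\step{Step 4: the causal order.} By \eqref{eq:lex} and $(\dagger)$, each spacelike chord is directed so that $\Phi$ increases. Two events in the same leaf with different values of $\Phi$ lie on such a chord. Together with Theorem~\ref{thm:spacetimes}(b), this shows that $\Phi(x)<\Phi(y)$ implies $x\prec y$. As there is no time travel, $\Phi$ never decreases along an observer or signal. Nor can it be constant on a segment of one, because its level sets are null curves. So $\Phi$ strictly increases along each of them, and $x\prec y$ implies $\Phi(x)<\Phi(y)$.

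Finally, we check that the two orders on $\AdS$ are not isometric. An isometry between them would take $\Mod_+$ to $\Mod_-$. It would then preserve $L$ and the class of $T$ modulo $L$, and carry $\phi_{n-1}$ of one model to $\phi_{n-1}$ of the other. By \eqref{eq:cover}, $r\partial_r+x=(0,0,re)$ lies in $\Pi$, so $T=r\partial_r$ modulo $L$. Hence $\phi_{n-1}(T)$ is $+1$ in $\Mod_+$ and $-1$ in $\Mod_-$, and no such isometry exists.
\end{proof}
\bigskip

\noindent{\bf Remark 2.} One could weaken \SPR{} by asking only that an automorphism take the \emph{range} of any inertial observer to that of any other, with no regard to the zero of their clocks. Theorem~\ref{thm:exist} is of course unaffected.

So is the verdict on de Sitter spacetime, the quadric $\ip xx=1$ in $(n+2)$-dimensional Minkowski space. Its timelike geodesics correspond to ordered pairs of distinct null lines through the origin. These pairs form a connected manifold, so under the weaker principle the identity component $H^0$ of $H$ is transitive on them. Suppose that $H^0$ had a proper nonzero invariant subspace. Neither this subspace nor its orthogonal complement could contain a null line, so one of them would be a timelike line. Then $H^0$ would preserve the angles between null lines as seen from that line, contradicting transitivity on pairs. Thus $H^0$ acts irreducibly. A connected Lie subgroup of the Lorentz group that acts irreducibly is the whole connected Lorentz group \cite{DO01}. So $H$ is transitive on $UM$, and the proof of Theorem~\ref{thm:spacetimes} shows that any FTL signal gives time travel.

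The list of spacetimes does grow, however. For a symmetric matrix $B$, consider the plane wave (see \cite{BO03})
\[
-2\,d\theta\,dv+\theta^{-2}(\xi\cdot B\xi)\,d\theta^2+|d\xi|^2,\qquad\theta>0,
\]
which is a curved vacuum solution when $B$ is nonzero and trace-free. Its geodesics have constant $\dot\theta$ and satisfy $\ddot\xi=\theta^{-2}\dot\theta^2B\xi$. So $(\dagger)$ holds, and $\Phi_0$ defines a model with \AxAllFTL{} and no time travel. Its automorphisms include $(\theta,v)\mapsto(\lambda\theta,v/\lambda)$ for $\lambda>0$, and
\[
(\xi,v)\mapsto\bigl(\xi+z(\theta),\ v+c+z'(\theta)\cdot(\xi+\tfrac12z(\theta))\bigr),\qquad z''=\theta^{-2}Bz,\quad c\in\R .
\]
The latter maps take any timelike geodesic to a line $\xi=0$, $v=\mu\theta$ with $\mu>0$, and the former normalize $\mu$. The weaker principle therefore holds. But \SPR{} fails, because observers can differ in the proper time that has elapsed since $\theta=0$. We have not classified the models of the weaker principle. \hfill$\Box$

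\section{Concluding remarks}

We have shown that a spacetime of dimension at least three can accommodate FTL signals, equivalent inertial observers and the absence of time travel if and only if it is, up to scale, Minkowski or anti-de Sitter spacetime. Among the three standard maximally symmetric spacetimes, FTL motion and \SPR{} therefore imply time travel exactly when the cosmological constant is positive. Where time travel is avoided, isotropy is necessarily lost. If every spacelike geodesic carries a signal, no rotation survives at all. In flat 3+1 dimensions, the symmetry group is then generated by the translations and the group $\mathrm{HOM}(2)$ of very special relativity \cite{CG06}.

The restriction on the dimension is needed. The universal cover of (1+1)-dimensional de Sitter spacetime has metric $(-d\eta^2+d\chi^2)/\cos^2\eta$, with $|\eta|<\pi/2$ and $\chi\in\R$. If all spacelike curves are directed by increasing $\chi$, as in the (1+1)-dimensional model of \cite{AMNSS14}, then \SPR{} holds, and $\eta+\chi$ increases along all observers and signals.

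Our results are kinematical, and they do not show that FTL particles exist. They do show that any theory of FTL signals which keeps \SPR{} and avoids time travel must single out a null foliation, and must order the events on different leaves as in Theorem~\ref{thm:spacetimes}.

\end{document}
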